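\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rD}{\mathrm{d}}
\newcommand{\fG}{\mathfrak{g}}
\newcommand{\fH}{\mathfrak{h}}
\newcommand{\fK}{\mathfrak{k}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{A short proof of global existence for Euler fluids\\ on compact cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

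\maketitle

\begin{abstract}
Let a compact Lie group $G$ act isometrically and with cohomogeneity one on a compact, connected Riemannian manifold $(M,\sg)$. Buttsworth and Orchard proved that smooth $G$-invariant solutions of the incompressible Euler equations on $M$ exist for all time. We give a short proof of their theorem. The vorticity equation reduces it to a bound on the derivatives of the velocity along the orbits, and at the nonprincipal orbits this bound comes from a single pointwise energy estimate.
\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal fluid filling a compact Riemannian manifold $(M,\sg)$ satisfy the incompressible Euler equations
\begin{equation}\label{Euler}
    \partial_t u+\nabla_u u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
If $M$ has a boundary, we always require $u$ to be tangent to it. Solutions describe geodesics in the group of volume-preserving diffeomorphisms of $M$ (see \cite{ArnoldKhesin,EbinMarsden}).

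Smooth initial data give a smooth solution for a short time, and much work has gone into deciding whether singularities can form later. Elgindi \cite{Elgindi} constructed singularities from $C^{1,\alpha}$ data on $\R^3$, and Chen and Hou \cite{ChenHou} from smooth data on a periodic cylinder with boundary. Tao \cite{Tao} conjectured that smooth solutions can blow up on some closed manifold. Recent preprints construct blow-up from smooth data on $\R^3$ \cite{OpenAI} and on the flat three-torus \cite{ABC}. In the opposite direction, Buttsworth and Orchard \cite[Theorem 1.2]{BO} showed that no singularity forms when the data are invariant under a group with orbits of codimension one. The aim of this paper is to give a simpler proof of their result.

\begin{thm}\label{main}
    Let $(M,\sg)$ be a closed, connected Riemannian manifold with an isometric cohomogeneity one action of a compact Lie group $G$. Then every smooth, $G$-invariant, divergence-free vector field $u_0$ is the initial velocity of a smooth, $G$-invariant solution $(u,p)$ of \eqref{Euler} on $\R\times M$.
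\end{thm}

The difficulty lies at the singular orbits. The proof in \cite{BO}, which is the only earlier one we know of, expands the velocity there in equivariant polynomials, following Eschenburg and Wang \cite{EW}. It estimates the linear term with a rescaled energy, the higher terms by induction, and the remainder on a sufficiently small neighbourhood. Further arguments treat the principal orbits.

Our proof needs no such expansion. By the vorticity equation, it is enough to bound the derivatives of $u$ along the orbits. For an invariant field $z$, these derivatives are at most $C|z|/\rho$, where $\rho$ is the distance to the nonprincipal orbits. We therefore subtract from $u$ a field $w$ which agrees with it on those orbits and stays in a fixed finite-dimensional space. One application of Gr\"onwall's inequality gives $|u-w|\le Ce^{Ct}\rho$, and the two factors of $\rho$ cancel.

Several ingredients come from earlier work. From \cite{BO} we keep the reduction to a $C^1$ bound and the division into two cases according to $M/G$. We also keep their observations that the fluid moves along the orbits with conserved speed when $M/G$ is an interval, and that the kinetic energy controls the motion across the orbits when $M/G$ is a circle. Proposition \ref{criterion} is a Riemannian version, in any dimension, of the estimate behind Ayd{\i}n's blow-up criterion \cite{Aydin} for domains in $\R^3$. The estimate for $u-w$ is a pointwise form of the classical relative energy method (see, for instance, \cite{Dafermos}), and the conservation law in Lemma \ref{circle} is the familiar transport of swirl (cf.~\cite{LMP}). All of these are proved below. We quote only the local theory of \eqref{Euler} and the standard description of cohomogeneity one actions.

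In Section 2, we recall the local theory and prove the estimate that reduces the problem to derivatives along hyperplanes. Section 3 contains two lemmas on invariant vector fields. We prove Theorem \ref{main} in Section 4, and explain in Section 5 why the argument also covers manifolds with boundary.

\section{The incompressible Euler equations on a Riemannian manifold}

In this section, $(M,\sg)$ is compact, connected and $n$-dimensional, and may have a boundary. We write $|\cdot|$ for the pointwise norm that $\sg$ induces on tensors.

\subsection{Well-posedness and symmetries}

We begin with the classical local theory; see \cite{EbinMarsden} and \cite[Chapter 17]{Taylor}.

\begin{thm}\label{local}
    Let $u_0$ be a smooth divergence-free vector field tangent to $\partial M$. There is a unique maximal smooth solution $(u,p)$ of \eqref{Euler} with $u(0)=u_0$ and $\int_M p(t)=0$ for all $t$. It is defined on an open interval $(T_-,T_+)$ containing $0$. If $T_+<\infty$, then $\|u(t)\|_{C^1}$ is unbounded on $[0,T_+)$.
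\end{thm}

Isometries take solutions to solutions and preserve the normalisation of $p$. By uniqueness, any isometry that preserves $u_0$ therefore preserves $u(t)$ and $p(t)$ for all $t$. Pairing \eqref{Euler} with $u$ gives
\begin{equation}\label{energy}
    \partial_t|u|^2=-u\left(|u|^2+2p\right),
\end{equation}
and integrating over $M$ shows that $\|u(t)\|_{L^2}$ is constant.

\subsection{Derivatives along hyperplanes}

Next, we show that derivatives in $n-1$ directions control the full gradient of a solution (cf.~\cite{Aydin}). No symmetry is needed here.

\begin{prop}\label{criterion}
    Let $(u,p)$ be a smooth solution of \eqref{Euler} on $[0,T)$, and let $\Lambda>0$. Suppose that, for each $t\in[0,T)$ and each $x$ in a dense subset of $M$, there is a hyperplane $P\subset T_xM$ with $|\nabla_v u(t)|\le\Lambda|v|$ for all $v\in P$. Then
    $$\|\nabla u(t)\|_{C^0}\le C\left(\Lambda+\|\nabla u(0)\|_{C^0}\right)e^{C\Lambda t}$$
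    for all $t\in[0,T)$, where $C$ depends only on $n$.
\end{prop}
\begin{proof}
    Let $\omega=\rD u^\flat$ be the vorticity, and let $A$ be the endomorphism $v\mapsto\nabla_v u$. In an orthonormal basis, $A_{ij}=\sg(\nabla_{e_j}u,e_i)$ and $\omega_{ij}=A_{ji}-A_{ij}$. Since $(\nabla_uu)^\flat=\cL_uu^\flat-\frac12\rD|u|^2$, the exterior derivative of \eqref{Euler} is $\partial_t\omega+\cL_u\omega=0$. In other words,
    \begin{equation}\label{vorticity}
        (\partial_t\omega+\nabla_u\omega)_{ij}=-\sum_k\left(A_{ki}\,\omega_{kj}+A_{kj}\,\omega_{ik}\right)=(A^2)_{ij}-(A^2)_{ji}.
    \end{equation}

    At a point of the dense subset, choose the basis so that $e_1,\dots,e_{n-1}$ span $P$. Then $|A_{ij}|\le\Lambda$ for $j<n$, and $|A_{nn}|\le(n-1)\Lambda$ because $A$ is trace-free. The only remaining entries are $A_{in}=A_{ni}+\omega_{ni}$ with $i<n$. No product $A_{ik}A_{kj}$ contains two of these, since the first factor would need $k=n$ and the second $k<n$. Hence
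    \begin{equation}\label{algebra}
        |A|\le C(\Lambda+|\omega|),\qquad |A^2|\le C\Lambda(\Lambda+|\omega|).
    \end{equation}
    By continuity, \eqref{algebra} holds on all of $M$. It now follows from \eqref{vorticity} that $f=\Lambda^2+|\omega|^2$ satisfies $\partial_tf+u(f)\le C\Lambda f$. Integrating along the particle paths gives $\max f(t)\le e^{C\Lambda t}\max f(0)$, and the first inequality in \eqref{algebra} finishes the proof.
\end{proof}

\section{Invariant vector fields}

In this section and the next, $M$ and $G$ are as in Theorem \ref{main}. We may assume that $G$ is connected: its identity component also acts with cohomogeneity one, and the solution inherits every symmetry of $u_0$. A vector field is called \emph{vertical} if it is tangent to every orbit.

\subsection{The orbit space}

The following description is standard; see \cite{Mostert} and \cite[Chapters 3 and 6]{AB}.

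\begin{thm}\label{structure}
    The principal orbits are hypersurfaces. Their union $M_p$ is open and dense, is a fibre bundle over $M_p/G$, and carries a smooth invariant unit vector field $\nu$ normal to the orbits. Moreover, one of the following holds.
    \begin{enumerate}[(i)]
        \item $M/G\simeq[0,L]$. There is a unit speed geodesic $\gamma:[0,L]\to M$ which meets each orbit exactly once, and orthogonally. The points $\gamma(r)$ with $0<r<L$ lie in $M_p$ and have a common isotropy group $H$. At $q_0=\gamma(0)$ and $q_1=\gamma(L)$, the isotropy group contains $H$ and acts transitively on the unit sphere normal to the orbit. The distance from $\gamma(r)$ to $\Sigma=Gq_0\cup Gq_1$ is $\min\{r,L-r\}$.
        \item $M/G\simeq S^1$ and $M_p=M$.
    \end{enumerate}
\end{thm}

We set $\rho=\dist(\cdot,\Sigma)$ in case (i), and $\rho\equiv1$ in case (ii). Let $\cV$ denote the space of smooth, invariant, divergence-free vector fields on $M$.

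\begin{lem}\label{flux}
    If $M/G\simeq[0,L]$, then every $y\in\cV$ is vertical, and the gradient of every smooth invariant function vanishes on $\Sigma$. If $M/G\simeq S^1$ and $y\in\cV$, then $\sg(y,\nu)(x)\vol(Gx)$ does not depend on $x$.
\end{lem}
\begin{proof}
    The function $\sg(y,\nu)$ is constant on each principal orbit, so $\sg(y,\nu)(x)\vol(Gx)$ is the flux of $y$ through $Gx$. In the circle case, apply the divergence theorem between two orbits. In the interval case, $G\gamma(r)$ is the whole boundary of $G\gamma([0,r])$ for $0<r<L$, so the flux is zero and $y$ is vertical on $M_p$. The isotropy group at $q_i$ fixes no nonzero normal vector, so every invariant vector field is tangent to $\Sigma$. The gradient of an invariant function is also normal to $\Sigma$, and hence vanishes there.
\end{proof}

\subsection{Derivatives along the orbits}

Fix an $\Ad(G)$-invariant inner product on the Lie algebra $\fG$ of $G$, with norm $\|\cdot\|$. Each $X\in\fG$ generates a Killing field $X^*(x)=\frac{d}{ds}|_{s=0}\exp(sX)x$. The next lemma rests on the familiar fact that these fields degenerate at most linearly at a nonprincipal orbit.

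\begin{lem}\label{tangential}
    There is a constant $C$ such that the following hold for all $x\in M_p$ and $v\in T_x(Gx)$.
    \begin{enumerate}[(a)]
        \item There is $X\in\fG$ with $X^*(x)=v$ and $\|X\|\le C|v|/\rho(x)$.
        \item Every smooth invariant vector field $y$ satisfies $|\nabla_vy|\le C|v|\,|y(x)|/\rho(x)$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Invariance gives $[X^*,y]=0$. With $X$ as in (a), we thus have $\nabla_vy=\nabla_{y(x)}X^*$. Since $|\nabla X^*|\le C\|X\|$ on $M$, (b) follows from (a).

    The surjections $\fG\to T_x(Gx)$ have constant rank on $M_p$, so (a) holds uniformly on compact subsets of $M_p$. This settles the circle case. In the interval case, the two ends are alike and the claim is $G$-invariant, so it remains to consider $x=\gamma(r)$ for small $r>0$.

    Let $\fH\subseteq\fK$ be the Lie algebras of $H$ and of the isotropy group at $q_0$. Write $X\in\fH^\perp$ as $X_0+X_1$, with $X_0\in\fK^\perp$ and $X_1\in\fK\cap\fH^\perp$. As $X_1^*(q_0)=0$, the linear maps
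    $$J_rX=X_0^*(\gamma(r))+r^{-1}X_1^*(\gamma(r))\qquad\text{converge to}\qquad J_0X=X_0^*(q_0)+\nabla_{\gamma'(0)}X_1^*$$
    as $r\to0$. The first term of $J_0X$ is tangent to $Gq_0$, and vanishes only if $X_0=0$. The second is the derivative at $s=0$ of the curve of normal vectors $\exp(sX_1)\cdot\gamma'(0)$, so it is normal to $Gq_0$. If it vanishes, then $\exp(sX_1)$ fixes $\gamma'(0)$ and hence all of $\gamma$, which forces $X_1\in\fH$ and so $X_1=0$. Thus $J_0$ is injective, and there is $c>0$ with $|J_rX|\ge c\|X\|$ for all $X\in\fH^\perp$ and all small $r$. For such $r\le1$,
    $$|X^*(\gamma(r))|=|J_r(X_0+rX_1)|\ge cr\|X\|.$$
    This proves (a), because $\fH^\perp$ maps onto $T_{\gamma(r)}(G\gamma(r))$.
\end{proof}

\section{Global solutions}

Let $u_0\in\cV$, and let $(u,p)$ be the invariant solution given by Theorem \ref{local}. Throughout this section, $t\in[0,T_+)$, and $C$ denotes constants that depend only on $(M,\sg)$, the action and $u_0$.

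\subsection{The interval case}

The main estimate says that $u$ differs by $O(\rho)$ from a vector field with bounded derivatives.

\begin{lem}\label{interval}
    If $M/G\simeq[0,L]$, then $u=w+z$, where $w(t),z(t)\in\cV$ satisfy
    \begin{equation}\label{splitting}
        \|w(t)\|_{C^1}\le C,\qquad |z(t,x)|\le Ce^{Ct}\rho(x).
    \end{equation}
\end{lem}
\begin{proof}
    By Lemma \ref{flux}, elements of $\cV$ are vertical, so they annihilate invariant functions. In particular, \eqref{energy} gives $|u(t,x)|=|u_0(x)|$.

    Consider the linear map $\ev:\cV\to T_{q_0}M\oplus T_{q_1}M$, $y\mapsto(y(q_0),y(q_1))$, and fix a complement $F\subseteq\cV$ of its kernel. Then $F$ is finite-dimensional and $\ev$ is injective on $F$, so
    \begin{equation}\label{norms}
        \|y\|_{C^2}\le C|\ev(y)|\qquad\text{for all }y\in F.
    \end{equation}
    Let $w(t)$ be the element of $F$ with $\ev(w(t))=\ev(u(t))$, and put $z=u-w$. Then $w$ is smooth in $t$, and $\|w\|_{C^2}\le C$ by \eqref{norms}. By invariance, $z$ vanishes on all of $\Sigma$.

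    We now measure how well $w$ solves the equation, by setting $E=\partial_tw+\nabla_ww$. On $\Sigma$, the fields $u$ and $w$ agree and are tangent to $\Sigma$, so $\partial_tw=\partial_tu$ and $\nabla_ww=\nabla_uu$ there. Hence $E=-\nabla p=0$ on $\Sigma$, by Lemma \ref{flux}. In particular, $\partial_tw=-\nabla_ww$ at $q_0$ and $q_1$, and applying \eqref{norms} to $\partial_tw\in F$ gives $\|\partial_tw\|_{C^2}\le C$. So $E$ is bounded in $C^1$ and vanishes on $\Sigma$, and the same is true of $z(0)$. Integrating along a shortest geodesic to $\Sigma$, we obtain
    \begin{equation}\label{errors}
        |E|\le C\rho,\qquad |z(0)|\le C\rho.
    \end{equation}

    Finally, \eqref{Euler} can be written as
    $$\partial_tz+\nabla_uz+\nabla_zw+E+\nabla p=0.$$
    Pair this with $z$. The terms $\sg(\nabla_uz,z)=\frac12u(|z|^2)$ and $\sg(\nabla p,z)=z(p)$ vanish, since $|z|^2$ and $p$ are invariant. At each point of $M$, this leaves
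    $$\partial_t|z|^2=-2\sg(\nabla_zw,z)-2\sg(E,z)\le C\left(|z|^2+\rho^2\right).$$
    Gr\"onwall's inequality and \eqref{errors} give $|z|^2\le Ce^{Ct}\rho^2$.
\end{proof}

\subsection{The circle case}

When all orbits are principal, a bound on the velocity itself will suffice.

\begin{lem}\label{circle}
    If $M/G\simeq S^1$, then $\|u(t)\|_{C^0}\le C$.
\end{lem}
\begin{proof}
    For $X\in\fG$, the function $f=\sg(u,X^*)$ satisfies
    $$\partial_tf+u(f)=-X^*(p)+\sg(u,\nabla_uX^*)=0,$$
    because $p$ is invariant and $X^*$ is Killing. Hence $|\sg(u,X^*)|\le C\|X\|$, and Lemma \ref{tangential}(a) bounds the component of $u$ tangent to the orbits. Let $h=\sg(u,\nu)$ be the normal component. The volumes of the orbits lie between two positive constants, so Lemma \ref{flux} gives
    \[
        \max_M|h(t)|\le C\min_M|h(t)|\le C\|u(t)\|_{L^2}=C\|u_0\|_{L^2}.\qedhere
    \]
\end{proof}

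The two cases can now be finished together.

\begin{proof}[Proof of Theorem \ref{main}]
    In both cases, we have a decomposition $u=w+z$ into invariant fields satisfying \eqref{splitting}. For the interval this is Lemma \ref{interval}. For the circle, where $\rho\equiv1$, take $w=0$ and use Lemma \ref{circle}. Applying Lemma \ref{tangential}(b) to $z$, we find that
    $$|\nabla_vu|\le|\nabla_vw|+C|v|\frac{|z(t,x)|}{\rho(x)}\le Ce^{Ct}|v|$$
    for every $x$ in the dense set $M_p$ and every $v$ in the hyperplane $T_x(Gx)$.

    Suppose that $T_+<\infty$. Then Proposition \ref{criterion}, with $\Lambda=Ce^{CT_+}$, bounds $\nabla u$ on $[0,T_+)$, while \eqref{splitting} bounds $u$. This contradicts Theorem \ref{local}, so $T_+=\infty$. The same conclusion for the solution $(-u(-t),p(-t))$, whose initial velocity is $-u_0$, gives $T_-=-\infty$.
\end{proof}

\begin{rmk}
    The proof is quantitative. Applying Proposition \ref{criterion} on $[0,t)$ gives $\|u(t)\|_{C^1}\le\exp(Ce^{C|t|})$. When $M/G\simeq S^1$, we can take $\Lambda$ independent of $t$, and the bound improves to $Ce^{C|t|}$.
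\end{rmk}

\section{Manifolds with boundary}

The corresponding result for manifolds with boundary \cite[Section 5]{BO} follows from the same argument.

\begin{thm}
    Theorem \ref{main} remains true when $M$ is compact and connected with nonempty boundary, provided that $u_0$ is tangent to $\partial M$.
\end{thm}
\begin{proof}
    We again take $G$ to be connected. The normal exponential map gives an equivariant collar of $\partial M$, so the components of $\partial M$ are principal orbits. The description in Theorem \ref{structure}(i) then holds, except that one or both end orbits are boundary components, with isotropy group $H$. Let $\Sigma$ be the nonprincipal orbit if there is one, and put $\rho=\dist(\cdot,\Sigma)$. Otherwise, put $\Sigma=\emptyset$ and $\rho\equiv1$. Add tangency to $\partial M$ to the definition of $\cV$.

    Elements of $\cV$ have no flux through $\partial M$, so they are vertical, as in Lemma \ref{flux}. Lemma \ref{tangential} needs no change, because $\partial M\subset M_p$. In Lemma \ref{interval}, we evaluate only at the endpoint of $\gamma$ that lies in $\Sigma$; if $\Sigma$ is empty, we take $w=0$ and use $|u(t,x)|=|u_0(x)|$. Theorem \ref{local} and Proposition \ref{criterion} allow a boundary, so the proof of Theorem \ref{main} applies.
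\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~M. Alexandrino and R.~G. Bettiol, \emph{Lie Groups and Geometric Aspects of Isometric Actions}, Springer, 2015.

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M.~P. Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772, 2026.

\bibitem{ArnoldKhesin} V.~I. Arnold and B.~A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{Aydin} M.~S. Ayd{\i}n, \emph{A BKM-type criterion for the Euler equations}, arXiv:2505.18304, 2025.

\bibitem{BO} T. Buttsworth and M. Orchard, \emph{Incompressible Euler fluids on compact cohomogeneity one manifolds}, arXiv:2604.07943, 2026.

\bibitem{ChenHou} J. Chen and T.~Y. Hou, \emph{Singularity formation in 3D Euler equations with smooth initial data and boundary}, Proc. Natl. Acad. Sci. USA \textbf{122} (2025), e2500940122.

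\bibitem{Dafermos} C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{EbinMarsden} D.~G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{Elgindi} T.~M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. \textbf{194} (2021), 647--727.

\bibitem{EW} J.-H. Eschenburg and M.~Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

\bibitem{LMP} L. Lichtenfelz, G. Misio{\l}ek and S.~C. Preston, \emph{Axisymmetric diffeomorphisms and ideal fluids on Riemannian 3-manifolds}, arXiv:1911.10302, 2019.

\bibitem{Mostert} P.~S. Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. of Math. \textbf{65} (1957), 447--455.

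\bibitem{OpenAI} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint, 2026.

\bibitem{Tao} T. Tao, \emph{On the universality of the incompressible Euler equation on compact manifolds}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 1553--1565; \emph{II. Non-rigidity of Euler flows}, Pure Appl. Funct. Anal. \textbf{5} (2020), 1425--1443.

\bibitem{Taylor} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, second edition, Springer, 2011.

\end{thebibliography}

\end{document}
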